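\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Div}{div}

\title[A short proof of backward pseudolocality]{A Short Proof of Backward Pseudolocality for the \texorpdfstring{$G_2$}{G2}-Laplacian Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the backward pseudolocality theorem of He and Yan for the $G_2$-Laplacian flow with bounded torsion.
A weighted entropy for the forward heat equation carries an almost Euclidean logarithmic Sobolev inequality from the final time to earlier times.
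One blow-up argument then gives the curvature bound.
The only a priori estimate for the flow that we quote is the local Shi-type estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Laplacian flow $\partial_t\varphi=\Delta_\varphi\varphi$ of closed $G_2$-structures under a bound on the torsion.
The flow was introduced by Bryant \cite{Bry}.
Lotay--Wei \cite{LW} developed its basic analytic theory and asked whether a torsion bound rules out finite-time singularities.
Work on this question has brought over several tools from Ricci flow.
Chen \cite{Chen} proved no local collapsing, and He--Yan proved pseudolocality \cite{HYa} and backward pseudolocality \cite{HYb}.
Our purpose is to give a short proof of the last result that is independent of the other two.

\subsection{Backward pseudolocality}
Perelman \cite[\S10]{Per02} showed that an almost Euclidean region in a Ricci flow has controlled curvature for a short time afterwards.
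Backward pseudolocality asks for control during a short time beforehand.
For Ricci flow, results of this kind were obtained by Perelman \cite{Per03} in dimension three, by Chen--Wang \cite{CW} under scalar and integral curvature bounds, and by Bamler--Zhang \cite{BZ} under scalar curvature and entropy bounds.
Bamler \cite{Bam} removed the scalar curvature bound.
Recently Li--Qu--Song--Wu \cite{LQSW} kept that bound and removed the noncollapsing assumption.
The arguments of \cite{BZ,LQSW} use a pointwise bound on the Laplacian of a solution to the heat equation.
It is derived from the identity $(\partial_t-\Delta)R=2|\Ric|^2$, which fails for Laplacian flow.

He--Yan \cite{HYb} took another route.
They bound the time derivative of the pointed Nash entropy by a weighted integral of $|\Ric|^2$, show that this integral is small at regular points, and conclude by Bamler's induction over scales.
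Their proof draws on the entropy theory of \cite{HYa}, including its volume estimates and its $\epsilon$-regularity theorem.
The proof below needs none of these steps, and no heat kernel bounds.
It does use a curvature identity specific to $G_2$-structures, so it does not recover the results of \cite{HYb} on Ricci flow.

\subsection{Structure of the paper}
The results are stated in \S\ref{sec:results}, the method is described in \S\ref{sec:ideas}, and notation is fixed in \S\ref{sec:notation}.
Section~\ref{sec:entropy} shows that a local logarithmic Sobolev inequality propagates backward in time.
Section~\ref{sec:proof} deduces the curvature bound.
Appendix~\ref{sec:prelim} states the standard facts that we use.

\subsection{Statement of main results}\label{sec:results}
The following is the main theorem of \cite{HYb}.

\begin{Theorem}[Backward pseudolocality]\label{thm:main}
Given $\Lambda,\alpha>0$, one can find $\epsilon=\epsilon(\Lambda,\alpha)>0$ with this property.
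If a Laplacian flow $(\varphi(t),g(t))$ on a compact manifold $M^7$ is defined for $t\in[t_0-r^2,t_0]$ and satisfies
\begin{equation*}
|T|^2\leq\Lambda r^{-2}\text{ on }M\times[t_0-r^2,t_0],\qquad
|B(x_0,t_0,r)|\geq\alpha r^7,\qquad
|\Rm|\leq(\alpha r)^{-2}\text{ on }B(x_0,t_0,r),
\end{equation*}
then $|\Rm|\leq(\epsilon r)^{-2}$ on $B(x_0,t_0,(1-\alpha)r)\times[t_0-(\epsilon r)^2,t_0]$.
\end{Theorem}

We derive it from a statement that assumes no curvature bound at time $t_0$.
A \emph{test function} on a Riemannian manifold $(N^n,h)$ is a compactly supported Lipschitz function $w$ with $\int w^2\,dV_h=1$.
For $\tau>0$ and a weight $\eta:N\to[0,1]$, put
\begin{equation}\label{eq:W}
\W_\eta(h,w,\tau):=\int_N\eta\Big(4\tau|\nabla w|^2-w^2\log w^2-\big(\tfrac n2\log(4\pi\tau)+n\big)w^2\Big)\,dV_h,
\end{equation}
and write $\W$ when $\eta\equiv1$.
This quantity is unchanged by the rescaling $(h,w,\tau)\mapsto(Qh,Q^{-n/4}w,Q\tau)$.
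The sharp logarithmic Sobolev inequality \cite{Gross} says that $\W\geq0$ on $\R^n$.

\begin{Theorem}[Entropy version]\label{thm:entropy}
There are universal constants $\delta,\epsilon_0>0$ with this property.
Consider a Laplacian flow on a compact manifold $M^7$ with $|T|\leq\delta r^{-1}$ on $M\times[t_0-r^2,t_0]$.
Assume that $\W(g(t_0),w,\tau)\geq-\delta$ for all $\tau\in(0,2r^2]$ and all test functions $w$ supported in $B(x_0,t_0,\delta^{-1}r)$.
Then $|\Rm|\leq(\epsilon_0r)^{-2}$ on $P^-(x_0,t_0;\epsilon_0r)$.
\end{Theorem}

This is a time-reversed counterpart of the pseudolocality theorems with entropy hypotheses in \cite{Wang,HYa}.

\subsection{Main ideas}\label{sec:ideas}
Perelman moves test functions backward in time by the conjugate heat equation, and so moves logarithmic Sobolev inequalities forward.
We want the opposite direction, so we move test functions forward by the heat equation.
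The relevant monotonicity formula is due to Ni \cite{Ni} for a fixed metric, and to Li--Li \cite{LL} for super Ricci flows with a fixed measure.
It survives here with small errors, because the deviation from Ricci flow and the rate of change of the volume form are both $O(|T|^2)$.

As in \cite[\S10]{Per02}, we localize the entropy by a weight.
Our weight $\eta$ is an exact solution of the backward heat equation, equal to a cut-off function at the final time.
The localization then costs only a multiple of $\sup|\nabla\eta|$, and no bound on $\partial_t\eta$ or $\Delta\eta$ is required.
The Bochner formula for $|\nabla\eta|^2$ contains a Ricci term.
For Ricci flow with bounded scalar curvature, \cite[\S3]{LQSW} controls this term using the Fisher information of the forward heat kernel and the evolution equation of $R$.
We also use the Fisher information, but here one integration by parts is enough: up to quadratic terms, the Ricci tensor of a closed $G_2$-structure is the divergence of a tensor linear in $T$.

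The same function $\eta$ selects the blow-up point, much as the heat cut-off functions do in \cite{BZ,LQSW}.
The limit is Ricci-flat and satisfies the sharp logarithmic Sobolev inequality, so it is Euclidean by the rigidity theorem of \cite{BCL,Ni}.

\subsection{Notation and convention}\label{sec:notation}
\begin{itemize}
\item (Constants). We write $n=7$. Unless a dependence is shown, $c$ and $C$ are positive universal constants whose values may change.
\item (Flows). Manifolds are connected and have no boundary. A Laplacian flow consists of closed $G_2$-structures $\varphi(t)$, with metrics $g(t)$ and torsion tensors $T$.
\item (Balls). $B(x,t,r)$ is the $g(t)$-ball of radius $r$ about $x$. Its volume $|B(x,t,r)|$, and curvature bounds stated on it, refer to $g(t)$. We set $P^-(x,t;r):=B(x,t,r)\times[t-r^2,t]$.
\item (Operators). On functions, $\Delta=\Div\nabla$ and $\square:=\partial_t-\Delta$. An unmarked integral is over the whole manifold, with the volume form of the metric at hand.
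\item (Error terms). We define $E:=\partial_tg+2\Ric$, and $\theta$ by $\partial_t\,dV=\theta\,dV$.
\end{itemize}

\section{An estimate on weighted entropy}\label{sec:entropy}
Throughout this section, $(M^7,\varphi(t),g(t))_{t\in[-1,0]}$ is a compact Laplacian flow with $|T|\leq\delta\leq\delta_0$, where $\delta_0\leq\frac16$ is a small universal constant.
By \eqref{eq:flow},
\begin{equation*}
|E|\leq C\delta^2,\qquad 0\leq\theta\leq\delta^2.
\end{equation*}
The argument has three steps.
\begin{itemize}
\item Lemma~\ref{lem:Fisher} bounds the Fisher information of a forward solution.
\item Lemma~\ref{lem:gradient} bounds the gradient of a backward solution.
\item Proposition~\ref{prop:entropy} combines the two to bound the weighted entropy from below.
\end{itemize}

Let $\eta:M\times[-1,0]\to[0,1]$ be a smooth solution of
\begin{equation}\label{eq:backward}
(\partial_t+\Delta)\eta=0.
\end{equation}
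Given $s\in[-1,0]$ and a smooth positive probability density $u(s)$ on $(M,g(s))$, let $u>0$ solve
\begin{equation}\label{eq:forward}
(\square+\theta)u=0\qquad\text{on }M\times[s,0].
\end{equation}
These equations are adjoint to each other, since any smooth functions $G,H$ satisfy
\begin{equation}\label{eq:duality}
\frac d{dt}\int GH=\int\big(H(\partial_t+\Delta)G+G(\square+\theta)H\big).
\end{equation}
Thus $\int u=1$ at all times, and $m:=\int\eta u\in[0,1]$ is constant.
Fix $\tau_0\in(0,1]$ and define
\begin{equation*}
\tau:=\tau_0+t-s\in(0,2],\qquad
u=:(4\pi\tau)^{-n/2}e^{-f},\qquad
F_\eta(t):=\int\eta u|\nabla f|^2.
\end{equation*}
The Fisher information of $u$ is $F:=F_1=\int|\nabla u|^2/u$. It does not depend on $\tau_0$.

\begin{Lemma}\label{lem:Fisher}
On $[s,0]$ we have
\begin{equation}\label{eq:Fisher-ODE}
F_\eta'\leq\Big(C\delta^2-\frac2\tau\Big)F_\eta+\frac{nm}{2\tau^2}+\frac2\tau\int|\nabla\eta||\nabla u|.
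\end{equation}
Moreover,
\begin{equation}\label{eq:Fisher-bounds}
\tau F(t)\leq2\tau_0F(s)+n,\qquad
\int_s^0\!\!\int|\nabla u|\,dV\,dt\leq2\sqrt n.
\end{equation}
\end{Lemma}

\begin{proof}
Equation \eqref{eq:forward} gives $\square f=-|\nabla f|^2+\theta-\frac n{2\tau}$.
It also gives $(\square+\theta)(uG)=u(\square G+2\langle\nabla f,\nabla G\rangle)$ for any $G$.
By the Bochner formula,
\begin{equation*}
\square|\nabla f|^2=-2|\nabla^2f|^2-E(\nabla f,\nabla f)+2\langle\nabla f,\nabla\square f\rangle.
\end{equation*}
Taking $G=f$ and $G=|\nabla f|^2$, we obtain
\begin{align}
(\square+\theta)(uf)&=u\Big(|\nabla f|^2+\theta-\frac n{2\tau}\Big),\label{eq:uf}\\
(\square+\theta)(u|\nabla f|^2)&=-2u|\nabla^2f|^2-uE(\nabla f,\nabla f)-2\langle\nabla\theta,\nabla u\rangle.\label{eq:udf}
\end{align}
Let $a:=\frac1{2\tau}-\frac\theta2$, so that $0\leq a\leq\frac1{2\tau}$ and $4\nabla a=-2\nabla\theta$.
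From $|\nabla^2f-ag|^2\geq0$ and $u\Delta f=u|\nabla f|^2-\Delta u$ we get
\begin{equation*}
-2u|\nabla^2f|^2\leq4a\Delta u-4au|\nabla f|^2+2na^2u.
\end{equation*}
With this choice of $a$, the derivative of $\theta$ in \eqref{eq:udf} becomes part of a divergence:
\begin{equation*}
(\square+\theta)(u|\nabla f|^2)\leq4\Div(a\nabla u)+\Big(C\delta^2-\frac2\tau\Big)u|\nabla f|^2+\frac{nu}{2\tau^2}.
\end{equation*}
Integrating against $\eta$ and using \eqref{eq:duality} proves \eqref{eq:Fisher-ODE}.

For $\eta\equiv1$, inequality \eqref{eq:Fisher-ODE} reads $(\tau^2F)'\leq C\delta^2\tau^2F+\frac n2$.
If $\delta_0$ is small, Gr\"onwall's inequality yields
\begin{equation*}
\tau^2F(t)\leq2\tau_0^2F(s)+n(t-s).
\end{equation*}
Dividing by $\tau$ gives the first bound in \eqref{eq:Fisher-bounds}.
Letting $\tau_0\to0$ instead gives $F(t)\leq n/(t-s)$.
The second bound follows, because $\int|\nabla u|\leq F^{1/2}$ by the Cauchy--Schwarz inequality.
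\end{proof}

The next lemma uses the divergence structure of the Ricci tensor.
Compare \cite[Lemma 3.2]{LQSW} for Ricci flow.

\begin{Lemma}\label{lem:gradient}
On $M\times[-1,0]$ we have $|\nabla\eta|^2\leq2\max_M|\nabla\eta|^2(\cdot,0)$.
\end{Lemma}

\begin{proof}
Let $G:=|\nabla\eta|^2$ and $G_*:=\max_{M\times[-1,0]}G$.
By \eqref{eq:backward} and the Bochner formula,
\begin{equation*}
(\partial_t+\Delta)G=2|\nabla^2\eta|^2+(4\Ric-E)(\nabla\eta,\nabla\eta).
\end{equation*}
Integrate this against $u$, and estimate the Ricci term by \eqref{eq:Ricci-weak} with $S=u\,d\eta\otimes d\eta$.
By \eqref{eq:duality} and Young's inequality,
\begin{align*}
\frac d{dt}\int Gu
&\geq\int\Big(2u|\nabla^2\eta|^2-C\delta u|\nabla\eta||\nabla^2\eta|-C\delta G|\nabla u|-C\delta^2Gu\Big)\\
&\geq-C\delta G_*\Big(1+\int|\nabla u|\Big).
\end{align*}
Integration over $[s,0]$ and \eqref{eq:Fisher-bounds} give
\begin{equation*}
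\int G(s)u(s)\,dV_{g(s)}\leq\max_MG(\cdot,0)+C\delta G_*.
\end{equation*}
The time $s$ and the probability density $u(s)$ are arbitrary, so the supremum of the left side is $G_*$.
The lemma follows once $C\delta_0\leq\frac12$.
\end{proof}

We now impose the hypothesis of Theorem~\ref{thm:entropy} with $t_0=0$ and $r=1$:
\begin{equation}\label{eq:hypothesis}
\W(g(0),w,\tau)\geq-\delta\quad\text{for }0<\tau\leq2\text{ and test functions $w$ supported in }B(x_0,0,\delta^{-1}).
\end{equation}
Choose a smooth $\chi:M\to[0,1]$ supported in this ball, with $\chi(x_0)=1$ and $|\nabla\chi|_{g(0)}\leq2\delta$.
From now on, $\eta$ is the solution of \eqref{eq:backward} with $\eta(\cdot,0)=\chi^2$.
The maximum principle and Lemma~\ref{lem:gradient} show that
\begin{equation}\label{eq:eta}
0\leq\eta\leq1,\qquad\eta(x_0,0)=1,\qquad|\nabla\eta|\leq6\delta\leq1.
\end{equation}

\begin{Proposition}\label{prop:entropy}
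Assume \eqref{eq:hypothesis}.
For all $s\in[-1,0]$, $\tau_0\in(0,1]$ and test functions $w$ on $(M,g(s))$,
\begin{equation*}
\W_{\eta(s)}(g(s),w,\tau_0)\geq-C\delta\Big(1+\tau_0\int|\nabla w|^2\,dV_{g(s)}\Big).
\end{equation*}
\end{Proposition}

\begin{proof}
Approximating $|w|$ uniformly and in $W^{1,2}$, we may assume that $w$ is smooth and positive.
Solve \eqref{eq:forward} with $u(s)=w^2$, and set
\begin{equation*}
D:=1+\tau_0\int|\nabla w|^2\,dV_{g(s)},\qquad
W(t):=\W_{\eta(t)}\big(g(t),\sqrt{u(t)},\tau\big)=\tau F_\eta+\int\eta uf-nm.
\end{equation*}
By \eqref{eq:Fisher-bounds}, $\tau F\leq CD$ on $[s,0]$.
From \eqref{eq:duality}, \eqref{eq:uf} and \eqref{eq:Fisher-ODE},
\begin{equation*}
W'=\tau F_\eta'+2F_\eta-\frac{nm}{2\tau}+\int\eta\theta u
\leq C\delta^2(\tau F+1)+2\int|\nabla\eta||\nabla u|.
\end{equation*}
Hence \eqref{eq:Fisher-bounds} and \eqref{eq:eta} give $W(0)\leq W(s)+C\delta D$.

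It remains to bound $W(0)$ from below.
At time $0$ we have $m=\int\chi^2u>0$, and $\chi\sqrt{u/m}$ is admissible in \eqref{eq:hypothesis}.
Expanding \eqref{eq:W} with $\chi^2=\eta$, we find
\begin{align*}
-\delta&\leq m\,\W\big(g(0),\chi\sqrt{u/m},\tau\big)\\
&=W(0)+4\tau\int\big(u|\nabla\chi|^2+\chi\langle\nabla\chi,\nabla u\rangle\big)+\Big(m\log m-\int u\,\eta\log\eta\Big).
\end{align*}
The middle term is at most $16\tau\delta^2+8\delta\tau F^{1/2}\leq C\delta D$.
The last term is nonpositive, by Jensen's inequality for the convex function $x\log x$ and the probability measure $u\,dV$.
Thus $W(0)\geq-C\delta D$, and so $W(s)\geq-C\delta D$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{backward pseudolocality}}\label{sec:proof}
In the next two lemmas we keep the setting of Proposition~\ref{prop:entropy}, and define
\begin{equation*}
\rho(x,t):=\max\big\{\eta(x,t)+t-\tfrac12,\,0\big\}\qquad\text{on }M\times[-1,0].
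\end{equation*}
Then $\rho\leq\rho(x_0,0)=\frac12$, and $\rho$ is $1$-Lipschitz on each time-slice.
Wherever $\rho>0$ we have $\eta>\frac12$ and $t>-\frac12$.
Our aim is to bound $\rho^2|\Rm|$.
We first check that such a bound controls the curvature on backward parabolic neighborhoods.

\begin{Lemma}\label{lem:neighborhood}
There is a universal $K_0\geq4$ with this property.
Suppose that $K\geq K_0$ and $\rho^2|\Rm|\leq K$ on $M\times[-1,0]$.
If $b:=\rho(y,s)>0$ and $\sigma:=b/(2\sqrt K)$, then $|\Rm|\leq\sigma^{-2}$ on $P^-(y,s;\sigma)$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the closure of $B(y,s,\sigma)$.
Since $\sigma\leq b/4\leq\frac18$, we have $s-\sigma^2>-1$, and $\rho\geq\frac34b$ on $\Omega\times\{s\}$.
Let $t_*\in[s-\sigma^2,s]$ be minimal such that $\rho\geq b/2$ on $\Omega\times[t_*,s]$.
On this set $|\Rm|\leq4K/b^2=\sigma^{-2}$, so it suffices to prove $t_*=s-\sigma^2$.

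On $\Omega\times[t_*,s]$ we have $|\partial_tg|\leq C\sigma^{-2}$, and therefore $C^{-1}g(s)\leq g(t)\leq Cg(s)$.
Integrating $|\nabla\eta|\leq1$ along minimizing $g(s)$-geodesics from $y$, we see that $\eta(\cdot,t)$ oscillates by at most $C\sigma$ on $\Omega$ for each $t\in[t_*,s]$.

To compare different times, we average against the fixed function $v:=(\sigma-d_{g(s)}(y,\cdot))_+$.
By the Bishop--Gromov inequality at time $s$ and the equivalence of the metrics,
\begin{equation*}
\int|\nabla v|\,dV_{g(t)}\leq C|B(y,s,\sigma)|\leq C|B(y,s,\sigma/2)|\leq\frac C\sigma\int v\,dV_{g(t)}.
\end{equation*}
By \eqref{eq:backward} and integration by parts, the average $\bar\eta(t):=\int\eta v\big/\int v$ then satisfies
\begin{equation*}
|\bar\eta'|=\frac1{\int v}\left|\int\big(\langle\nabla\eta,\nabla v\rangle+\theta(\eta-\bar\eta)v\big)\right|\leq\frac C\sigma.
\end{equation*}
Since $s-t_*\leq\sigma^2$, it follows that $|\eta-\eta(y,s)|\leq C\sigma$ on $\Omega\times[t_*,s]$.
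Thus $\rho\geq b-C\sigma\geq\frac34b$ there, provided $K_0$ is large.
By continuity and the minimality of $t_*$, we conclude that $t_*=s-\sigma^2$.
\end{proof}

\begin{Lemma}\label{lem:blow-up}
There are universal constants $\delta\in(0,\delta_0]$ and $K\geq K_0$ such that $|T|\leq\delta$ and \eqref{eq:hypothesis} imply $\rho^2|\Rm|\leq K$ on $M\times[-1,0]$.
\end{Lemma}

\begin{proof}
Otherwise there are flows $(M_i,\varphi_i,g_i)$ satisfying these hypotheses with $\delta_i\to0$, for which $K_i:=\max\rho_i^2|\Rm|\to\infty$.
Let the maximum be attained at $(y_i,s_i)$, and put
\begin{equation*}
b_i:=\rho_i(y_i,s_i),\qquad Q_i:=|\Rm|(y_i,s_i)=K_i/b_i^2\to\infty,\qquad h_i:=Q_i\,g_i(s_i).
\end{equation*}
Below, $i$ is large and $\eta_i$ stands for $\eta_i(\cdot,s_i)$.
After rescaling, Proposition~\ref{prop:entropy} with $\tau_0=Q_i^{-1}$ says that every test function $w$ on $(M_i,h_i)$ satisfies
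\begin{equation}\label{eq:rescaled}
\W_{\eta_i}(h_i,w,1)\geq-C\delta_i\Big(1+\int|\nabla w|^2\,dV_{h_i}\Big).
\end{equation}

\emph{Curvature bounds.}
On $B_{h_i}(y_i,\frac12\sqrt{K_i})=B(y_i,s_i,b_i/2)$ we have $\rho_i(\cdot,s_i)\geq b_i/2$.
At each point of this ball, Lemma~\ref{lem:neighborhood} applies with $K=K_i$ and a radius $\sigma\geq\frac14Q_i^{-1/2}$.
Theorem~\ref{thm:Shi} then gives $|\nabla^k\Rm|_{h_i}\leq C(k)$ on the ball, for every $k\geq0$.

\emph{Noncollapsing.}
Let $B:=B_{h_i}(y_i,1)$, and let $w$ be the positive multiple of $(1-d_{h_i}(y_i,\cdot))_+$ with $\int w^2=1$.
The Bishop--Gromov inequality gives $\int|\nabla w|^2\leq C$.
Since $\eta_i>\frac12$ on $B$, the number $\mu:=\int\eta_iw^2$ lies in $[\frac12,1]$.
By \eqref{eq:rescaled} and Jensen's inequality for the probability measure $\mu^{-1}\eta_iw^2\,dV$,
\begin{equation*}
-C\leq\int_B\eta_iw^2\log\frac1{w^2}\leq\mu\log\Big(\frac1\mu\int_B\eta_i\Big)\leq\mu\log(2|B|).
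\end{equation*}
Hence $|B|\geq c$.

\emph{The limit.}
By Theorem~\ref{thm:compactness}, a subsequence of $(M_i,h_i,y_i)$ converges smoothly to a complete manifold $(N,h,y)$ with $|\Rm|(y)=1$.
The metric $h_i$ is induced by the closed $G_2$-structure $Q_i^{3/2}\varphi_i(s_i)$, whose torsion has norm at most $Q_i^{-1/2}$.
Passing to the limit in \eqref{eq:Ricci-weak} gives $\int\langle\Ric_h,S\rangle=0$ for all smooth compactly supported $S$, so $\Ric_h=0$.

Finally, $|\nabla\eta_i|_{h_i}\leq Q_i^{-1/2}$ and $\eta_i(y_i)\in[\frac12,1]$.
Along a further subsequence, $\eta_i$ therefore converges locally uniformly to a positive constant.
Given a test function $w$ on $N$, transplant it to $M_i$, normalize it, and pass to the limit in \eqref{eq:rescaled}.
This gives $\W(h,w,1)\geq0$.
By Lemma~\ref{lem:rigidity}, $(N,h)$ is Euclidean, which contradicts $|\Rm|(y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
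Take $\delta$ and $K$ from Lemma~\ref{lem:blow-up}, and normalize the flow so that $t_0=0$ and $r=1$.
Lemma~\ref{lem:neighborhood} at $(x_0,0)$ gives the conclusion with $\epsilon_0=1/(4\sqrt K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize so that $t_0=0$ and $r=1$.
The conclusion is empty unless $\alpha<1$.
Fix $x\in B(x_0,0,1-\alpha)$.
On a minimizing $g(0)$-geodesic choose points $x_0,x_1,\dots,x_k=x$, with consecutive distances at most $\alpha/4$ and $k\leq4/\alpha+1$.
Each ball $B(x_j,0,\alpha)$ lies in $B(x_0,0,1)$, where $|\Rm|\leq\alpha^{-2}$.
The Bishop--Gromov inequality gives $|B(x_0,0,\alpha/4)|\geq c(\alpha)$ and
\begin{equation*}
|B(x_{j+1},0,\alpha/4)|\geq c\,|B(x_{j+1},0,\alpha/2)|\geq c\,|B(x_j,0,\alpha/4)|.
\end{equation*}
Thus $|B(x,0,\alpha)|\geq c(\alpha)$.
By Theorem~\ref{thm:compactness}, the injectivity radius of $g(0)$ at $x$ is at least $c(\alpha)$.

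Let $\delta,\epsilon_0$ be as in Theorem~\ref{thm:entropy}, and define $L>1$ by $2n(n-1)\log L=\delta$.
By Rauch comparison, there is $\ell=\ell(\alpha)>0$ such that $L^{-2}g_{\R^n}\leq g(0)\leq L^2g_{\R^n}$ in normal coordinates on $B(x,0,\ell)$.
Lemma~\ref{lem:symmetrization} gives $\W(g(0),w,\tau)\geq-\delta$ for all $\tau>0$ and all test functions supported in this ball.
Hence Theorem~\ref{thm:entropy} applies at $(x,0)$ with the scale $r':=\min\{1,\delta\ell,\delta\Lambda^{-1/2}\}$.
With $\epsilon:=\epsilon_0r'$, it yields $|\Rm|(x,t)\leq\epsilon^{-2}$ for $t\in[-\epsilon^2,0]$.
\end{proof}

\appendix
\section{Preliminaries}\label{sec:prelim}
Everything in this appendix is known.
A closed $G_2$-structure $\varphi$, with $\psi=*\varphi$, satisfies
\begin{equation*}
\nabla_i\varphi_{jkl}=T_i{}^m\psi_{mjkl},\qquad
R_{ik}=(\nabla_jT_{li})\varphi_k{}^{jl}-T_i{}^jT_{jk},\qquad
R=-|T|^2.
\end{equation*}
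The curvature formulas go back to Bryant \cite{Bry}, and we quote them from \cite[\S2]{LW}.
The first two identities show that $R_{ik}=\nabla_j(T_{li}\varphi_k{}^{jl})+O(|T|^2)$.
Integrating by parts, we get
\begin{equation}\label{eq:Ricci-weak}
\left|\int\langle\Ric,S\rangle\right|\leq C\int\big(|T||\nabla S|+|T|^2|S|\big)
\end{equation}
for every smooth compactly supported $2$-tensor $S$.
Along a Laplacian flow, \cite[\S3]{LW} gives
\begin{equation}\label{eq:flow}
E_{ij}=-\tfrac23|T|^2g_{ij}-4T_i{}^kT_{kj},\qquad\theta=\tfrac23|T|^2.
\end{equation}

\begin{Theorem}[Local Shi-type estimates]\label{thm:Shi}
If a compact Laplacian flow is defined on $[s-\sigma^2,s]$ and $|\Rm|\leq\sigma^{-2}$ on $P^-(y,s;\sigma)$, then $|\nabla^k\Rm|(y,s)\leq C(k)\sigma^{-2-k}$ for all $k\geq0$.
\end{Theorem}

This is \cite[Theorem 4.4]{LW} after rescaling; see also \cite{Chen}.
The bound on $\nabla T$ assumed there is automatic, since $|\nabla T|\leq C(|\Rm|+|T|^2)\leq C|\Rm|$ for closed $G_2$-structures \cite[\S2]{LW}.
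The ball there is taken at the initial time.
This only affects the constants, because the metrics are uniformly equivalent on $P^-(y,s;\sigma)$.

\begin{Theorem}[{\cite{CGT,Ham}; see also \cite[Chapters 1 and 5]{MT}}]\label{thm:compactness}
The following hold for complete Riemannian $n$-manifolds and $v>0$.
\begin{enumerate}
\item If $|\Rm|\leq\sigma^{-2}$ on $B(y,\sigma)$ and $|B(y,\sigma)|\geq v\sigma^n$, then the injectivity radius at $y$ is at least $c(v)\sigma$.
\item Suppose $(M_i,h_i,y_i)$ satisfy $|B(y_i,1)|\geq v$, and $|\nabla^k\Rm|\leq C(k)$ on $B(y_i,r_i)$ for all $k\geq0$, where $r_i\to\infty$.
Then a subsequence converges in the smooth pointed sense to a complete manifold.
\end{enumerate}
\end{Theorem}

We finish with two facts about $\W$ for a fixed metric, and recall their short proofs.
The first is the symmetrization argument used in \cite[\S10]{Per02} and \cite{Ni}.

\begin{Lemma}\label{lem:symmetrization}
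Let $h$ be a metric on an open set $U\subset\R^n$ with $L^{-2}g_{\R^n}\leq h\leq L^2g_{\R^n}$.
Then $\W(h,w,\tau)\geq-2n(n-1)\log L$ for all $\tau>0$ and all test functions $w$ on $(U,h)$.
\end{Lemma}

\begin{proof}
Relatively compact domains in $(U,h)$ satisfy the isoperimetric inequality with $\kappa:=L^{-2(n-1)}$ times the Euclidean constant.
Let $w^*$ be the radially decreasing function on $\R^n$ that is equimeasurable with $|w|$ on $(U,h)$.
The P\'olya--Szeg\H{o} argument gives $\kappa^2\int|\nabla w^*|^2\,dx\leq\int|\nabla w|^2\,dV_h$.
Therefore
\begin{equation*}
\W(h,w,\tau)\geq\W(g_{\R^n},w^*,\kappa^2\tau)+n\log\kappa\geq n\log\kappa.\qedhere
\end{equation*}
\end{proof}

\begin{Lemma}[{\cite{BCL,Ni}}]\label{lem:rigidity}
Let $(N^n,h)$ be complete with $\Ric\geq0$.
If $\W(h,w,1)\geq0$ for every test function $w$, then $(N,h)$ is isometric to $\R^n$.
\end{Lemma}

\begin{proof}
Let $d$ be the distance from a point $y$, and set $Z:=\int e^{-d^2/4}$ and $w:=Z^{-1/2}e^{-d^2/8}$.
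Since volume grows at most polynomially, a cut-off argument allows us to use $w$ in the hypothesis.
It also allows us to test the distributional inequality $\Delta d^2\leq2n$ against $w^2$, which gives $\int d^2w^2\leq2n$.
Hence
\begin{equation*}
0\leq\W(h,w,1)=\frac12\int d^2w^2-n+\log\frac Z{(4\pi)^{n/2}}\leq\log\frac Z{(4\pi)^{n/2}}.
\end{equation*}
On the other hand, $Z=\int_0^\infty\frac r2e^{-r^2/4}|B(y,r)|\,dr\leq(4\pi)^{n/2}$ by Bishop's inequality.
So every ball about $y$ has Euclidean volume, and the equality case of Bishop's inequality shows that $N$ is isometric to $\R^n$.
\end{proof}

\end{document}
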